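\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\nbr}{n_-^{\mathrm{br}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperbolic L-space knots whose shortest braids are one quarter negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Kegel showed that the L-space knot $o9\_30634$ is not braid positive. We extend it to a family of hyperbolic L-space knots of unbounded genus $g$ for which the least number of negative crossings in a braid is $g+O(\sqrt g)$. This is asymptotically a quarter of the length of a shortest braid. Every diagram of these knots, braided or not, has at least $g/3-O(\sqrt g)$ negative crossings. The least number of bands that jump over a strand in a strongly quasipositive braid has order $\sqrt g$.

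The lower bounds come from estimates for colored HOMFLY polynomials. Similar estimates show that no knot in the one-parameter family of Baker and Kegel is braid positive.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is an \emph{L-space knot} if some positive surgery on it is an L-space \cite{OS}, and it is \emph{braid positive} if it is the closure of a positive braid. Baker and Kegel \cite{BK} proved that exactly one of the $632$ L-space knots in the SnapPy census, namely $o9\_30634$, is not braid positive. It misses by very little. Call the band
\[\sigma_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\]
\emph{long} if $j>i+1$, and recall that products of bands are called strongly quasipositive. The knot $o9\_30634$ is \emph{nearly braid positive}: it is the closure of a strongly quasipositive braid with a single long band, which has the form $\sigma_{i,i+2}$. Baker and Kegel asked whether all hyperbolic L-space knots are nearly braid positive \cite[Question 1.2]{BK}.

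Himeno \cite{Himeno} has since found infinitely many hyperbolic L-space knots that are not braid positive. Each of them also has a braid with a single long band. Both papers use Ito's sign condition on the HOMFLY polynomial \cite{Ito}, which shows that a negative crossing is needed but does not count how many.

Our aim is to count them. Let $\nbr(K)$ be the least number of negative crossings in a closed braid diagram of $K$, on any number of strands. Let $n_-(K)$ be the least number in any diagram of $K$. Let $\ell(K)$ be the least number of long bands in a strongly quasipositive braid word with closure $K$. For $p\geq2$, consider the $2p$--braids
\[X=\prod_{i=1}^{p}(\sigma_{p+i-1}\cdots\sigma_{i+1}\sigma_i),\qquad \delta=\sigma_{p-1}\cdots\sigma_1,\qquad C=\sigma_p\cdots\sigma_1\,\sigma_1\cdots\sigma_p,\]
and let $L_p$ be the closure of
\[\gamma_p=X^3\,\delta^{1-p}\,C.\]
Then $L_2=o9\_30634$. For comparison, Himeno's knots are the closures of $X^3\delta^{-1}C$ with $p$ even.

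\begin{theorem}\label{thm:main}
For every $p\geq2$, the knot $L_p$ is a hyperbolic L-space knot of genus $p^2+p$, and
\begin{enumerate}
\item $(p-1)^2-2p\leq \nbr(L_p)\leq (p-1)^2$,
\item $\frac13(p-1)^2-2p\leq n_-(L_p)\leq (p-1)^2$,
\item $(2\sqrt5-4)p-2\leq \ell(L_p)\leq p-1$.
\end{enumerate}
Every shortest braid word for $L_p$ has $4p^2+O(p)$ letters, of which $p^2+O(p)$ are negative.
\end{theorem}

Thus $\nbr(L_p)$ is asymptotic to the genus, and the other two quantities are determined up to a constant factor. By (1), $L_p$ is not nearly braid positive when $p\geq5$. By (3), the answer to the question of Baker and Kegel stays negative if one allows any fixed number of long bands of arbitrary length. We have not been able to close the remaining gaps.

\begin{question}
Is $n_-(L_p)=(p-1)^2$, and is $\ell(L_p)=p-1$?
\end{question}

For a diagram $D$ we write $c_\pm(D)$ for the numbers of positive and negative crossings, $w(D)$ for the writhe and $s(D)$ for the number of Seifert circles. The \emph{B-state} of $D$ is obtained by giving each negative crossing the oriented smoothing and each positive crossing the other smoothing. The diagram is \emph{B-adequate} if every crossing joins two different circles of this state. It is classical that such a diagram minimizes $c_+$; see \cite[Chapter 5]{Lickorish} and \cite{KL}. Our main tool says that it also controls $c_-$.

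\begin{theorem}\label{thm:adequate}
If a knot $K$ has a B-adequate diagram $D_0$, then
\[\nbr(K)\geq c_-(D_0)-s(D_0)\qquad\text{and}\qquad n_-(K)\geq \tfrac13c_-(D_0)-s(D_0).\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:family}, $L_p$ is a hyperbolic L-space knot of genus $p^2+p$ with $\ell(L_p)\leq p-1$, and the closure of $\gamma_p$ is a B-adequate diagram. This diagram has $c_+=3p^2+2p$, $c_-=(p-1)^2$ and $s=2p$, so Theorem~\ref{thm:adequate} gives (1) and (2). The lower bound in (3) is Proposition~\ref{prop:bands}. Finally, $\gamma_p$ has $4p^2+1$ letters, while every braid word for $L_p$ has at least $3p^2+2p$ positive and $p^2-4p+1$ negative letters.
\end{proof}

Baker and Kegel placed $o9\_30634=K_1$ in a different family of hyperbolic L-space knots, the closures $K_n$ of the $4$--braids
\[\beta_n=(\sigma_2\sigma_1\sigma_3\sigma_2)^{2n+1}\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2.\]
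They found that Ito's condition holds for $2\le n\le 10$, and asked whether $K_n$ is braid positive for $n\geq2$ \cite[Question 2.4]{BK}. This is recorded as open in \cite{Himeno,KMMS}. Theorem~\ref{thm:adequate} says nothing about these knots, but a finer use of the same polynomials does.

\begin{theorem}\label{thm:Kn}
For every $n\geq1$, the knot $K_n$ is not braid positive. Hence $\nbr(K_n)=\ell(K_n)=1$.
\end{theorem}

Section~\ref{sec:family} treats the topology of the knots $L_p$. After that we study the HOMFLY polynomial colored by a high exterior power, one coefficient at a time. We
\begin{itemize}
\item estimate a state sum to prove Theorem~\ref{thm:adequate} in Section~\ref{sec:crossings},
\item estimate a character sum to count long bands in Section~\ref{sec:bands}, and
\item pass to a stable limit of that sum to prove Theorem~\ref{thm:Kn} in Section~\ref{sec:Kn}.
\end{itemize}
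None of the proofs uses a computer.

\section{A family of hyperbolic L-space knots}\label{sec:family}

The braid $X$ is the $p$--cable of a positive crossing, and $\delta^p$ is the full twist on the first $p$ strands. With $\delta'=\sigma_{2p-1}\cdots\sigma_{p+1}$ we have $\delta X=X\delta'$, $\delta'X=X\delta$ and $\delta C=C\delta$. Therefore
\begin{equation}\label{eq:conj}
\delta\gamma_p\delta^{-1}=X^3\delta^{-p}\cdot\delta'C=X^3\delta^{-p}\cdot(\sigma_{2p-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_p).
\end{equation}

\begin{proposition}\label{prop:family}
For $p\geq2$, $L_p$ is a hyperbolic L-space knot of genus $p^2+p$ with $\ell(L_p)\leq p-1$, and the closure of $\gamma_p$ is a B-adequate diagram.
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:Lspace}, \ref{lem:hyp} and \ref{lem:diagram}.
\end{proof}

We will draw $L_p$ on a once-punctured torus. Such tori also underlie the constructions of L-space knots by Berge \cite{Berge} and by Baker and Luecke \cite{BL}.

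\begin{lemma}\label{lem:Lspace}
$L_p$ is a knot, and $(2p^2+3p+1)$--surgery on it is an L-space.
\end{lemma}

\begin{proof}
Let $\ca$ be the closure of $\sigma_1^3\in B_2$. It meets a disk transverse to the braid in two points $z_1<z_2$ of the real axis. In this disk, let $\cb$ be the simple closed curve that runs through $z_2$ from left to right along the real axis, returns above both points, and passes below $z_1$ to close up. It encircles $z_1$ positively. Plumb an annulus with core $\ca$ and framing $2$ to an annulus with core $\cb$ and framing $1$ at $z_2$. The result is a once-punctured torus $\Sigma$.

Consider the simple closed curve $p\ca+\cb$ on $\Sigma$. The $p$ parallel copies of $\ca$ form the closure of $X^3\delta^{-p}$. Resolving their intersections with $\cb$ shifts the strands $p+1,\dots,2p-1$ one step to the right, and sends strand $2p$ along $\cb$ to position $p+1$. This inserts $\sigma_{2p-1}\cdots\sigma_1\sigma_1\cdots\sigma_p$. By \eqref{eq:conj}, the curve is $L_p$.

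One push-off of $\cb$ from $\Sigma$ is a meridian of $\ca$, and the other is its braid axis. Their linking numbers with $\ca$ are $1$ and $2$. So $\Sigma$ gives $L_p$ the framing $2p^2+3p+1$.

For nonseparating simple closed curves $u,u'\subset\Sigma$, form a closed manifold $Y(u,u')$ from the exterior of $\Sigma\times[-1,1]$ by attaching $2$--handles along $u\times\{1\}$ and $u'\times\{-1\}$, and then a $3$--handle. We identify it in two cases, with all framings given by $\Sigma$.

Surgery on $u\times\{\frac12\}$ turns $\Sigma\times[0,1]$ into a handlebody with meridians $u\times\{0\}$ and $u\times\{1\}$. Hence $Y(u,u)$ is the surgery on $u$. If $u$ and $u'$ meet once, then $Y(u,u')$ is the surgery on $u\times\{\frac12\}\cup u'\times\{-\frac12\}$. Indeed, cut the surgered $\Sigma\times[-1,1]$ along the disks bounded by $u\times\{1\}$ and $u'\times\{-1\}$. What remains is a thickened $\Sigma$ with $2$--handles attached along $u$ and $u'$ on opposite sides, and this is a ball.

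Let $r(u,u')$ be the rank of $\widehat{HF}(Y(u,u'))$. The manifold $Y(\cb,\cb)$ is $S^3$, and $Y(\ca,\ca)$ is the $2$--surgery on the right-handed trefoil, an L-space. To find $Y(\ca,\cb)$ and $Y(\cb,\ca)$, blow down the push-off of $\cb$. For the meridian we get $1$--surgery on the right-handed trefoil, a Poincar\'e sphere. For the axis we get $(-2)$--surgery on the unknot. Thus
\[r(\ca,\ca)=2,\qquad r(\ca,\cb)+r(\cb,\ca)=3,\qquad r(\cb,\cb)=1.\]

For fixed $u'$, the manifolds $Y(u,u')$ are the Dehn fillings along $u$ of a single manifold with torus boundary. The slopes $\ca$, $j\ca+\cb$ and $(j+1)\ca+\cb$ have pairwise distance one. So the surgery exact triangle \cite{OS} and induction give $r(p\ca+\cb,u')\leq p\,r(\ca,u')+r(\cb,u')$. The same holds in the second variable. Hence
\[r(p\ca+\cb,p\ca+\cb)\leq 2p^2+3p+1.\]
The right side is the order of the first homology of this surgery, which is therefore an L-space.
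\end{proof}

As in \cite{Himeno}, we deduce hyperbolicity from the Nielsen--Thurston type of the braid. Here that type can be read off from a trace.

\begin{lemma}\label{lem:hyp}
For $p\geq2$, the knot $L_p$ is hyperbolic.
\end{lemma}

\begin{proof}
By Ito and Kawamuro \cite[Theorem 8.4]{IK}, the closure of a pseudo-Anosov braid with fractional Dehn twist coefficient greater than $1$ is hyperbolic. The full twist in $B_{2p}$ is $\Delta^2=X^2(\delta\delta')^p$, so $(X^3\delta^{-p})^2=\Delta^6(\delta\delta')^{-4p}$. Since $\delta\delta'$ fixes an essential arc, $X^3\delta^{-p}$ has coefficient $3/2$. The coefficient is a conjugacy invariant that does not decrease under multiplication by a positive braid \cite{Malyutin}. By \eqref{eq:conj} it is at least $3/2$ for $\gamma_p$.

To see that $\gamma_p$ is pseudo-Anosov we use the unreduced Burau representation over $\Q(t)$, given by $e_i\sigma_i=(1-t)e_i+te_{i+1}$ and $e_{i+1}\sigma_i=e_i$. Let $U_1$ and $U_2$ consist of the vectors with coordinate sum zero supported on the first and on the last $p$ coordinates. Put $\theta=t^p$ and
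\[\pi_1=\frac{1-t}{1-\theta}\sum_{i=1}^pt^{i-1}e_i,\qquad \pi_2=\frac{1-t}{1-\theta}\sum_{i=1}^pt^{i-1}e_{p+i},\qquad \eta=\pi_2-\pi_1.\]
The space is $U_1\oplus U_2\oplus\Pi$, where $\Pi=\langle\pi_1,\pi_2\rangle$. The braid $\delta$ preserves $U_1$ and fixes $U_2\oplus\Pi$ pointwise. For $i\leq p$,
\begin{gather}
e_iX=(1-\theta)\pi_1+\theta e_{p+i},\qquad e_{p+i}X=e_i,\label{eq:cable}\\
e_iC=te_i+(1-t)z,\qquad e_{p+1}C=z,\qquad\text{where } z=(1-\theta)\pi_1+\theta e_{p+1}.\notag
\end{gather}
So $X$ exchanges $U_1$ with $U_2$ and preserves $\Pi$, where it has eigenvalues $1$ and $-\theta$, with $\eta X=-\theta\eta$. The braid $C$ preserves $U_1$ and $U_2\oplus\Pi$. Modulo $U_2$ we have $\pi_1C=\pi_1+(1-t)\theta\eta$ and $\pi_2C=\pi_2-(1-t)\eta$. It follows that only $\Pi$ contributes to the trace, and
\begin{equation}\label{eq:trace}
\tr\gamma_p=1-\theta^3+(1-t)\theta^3(1+\theta)=1-t^{3p+1}+t^{4p}-t^{4p+1}.
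\end{equation}

A periodic braid has a central power, which acts on the reduced representation as a power of $t$. So its trace has the form $1+ct^e$, unlike \eqref{eq:trace}.

Suppose that $\gamma_p$ is reducible. Its closure is a knot, so for some $1<d<2p$ it is conjugate to the $d$--cable of a braid $\gamma'$ with cyclic permutation, followed by braids inside the bundles of $d$ strands. By \eqref{eq:cable}, with $d$ in place of $p$, the sum-zero subspaces of the bundles are permuted cyclically. The quotient by their sum carries the Burau matrix of $\gamma'$ in the variable $t^d$. So the trace lies in $\Z[t^{\pm d}]$, again unlike \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:diagram}
We have $\ell(L_p)\leq p-1$ and $g(L_p)=p^2+p$, and the closure of $\gamma_p$ is B-adequate.
\end{lemma}

\begin{proof}
Put $\xi_i=\sigma_{p+i-1}\cdots\sigma_i$ and $\delta_i=\sigma_{p+i-1}\cdots\sigma_{i+1}$, so that $X=\xi_1\cdots\xi_p$ and $\delta_0=\delta$. Then $\sigma_{i,p+i}=\xi_i\delta_i^{-1}$ and $\delta_{i-1}\xi_i=\xi_i\delta_i$. Hence
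\[\delta^{1-p}X=\sigma_{1,p+1}\,\sigma_{2,p+2}\cdots\sigma_{p-1,2p-1}\,\xi_p.\]
So the conjugate $\delta^{1-p}X^3C$ of $\gamma_p$ is strongly quasipositive with $p-1$ long bands. Bennequin's inequality $w-s\leq 2g-1$ \cite{Bennequin} is an equality for strongly quasipositive braids. Here $w-s=2p^2+2p-1$, which gives the genus.

In the B-state, $\sigma_i$ becomes a cap and a cup, and $\sigma_i^{-1}$ becomes the identity. Each copy of $X$ becomes a stack of $2p$ arcs: $p$ nested caps joining the positions $i$ and $2p+1-i$, followed by $p$ nested cups. Each of its crossings joins two consecutive arcs of the stack.

In each of the two gaps inside $X^3$, the cups and caps close up to $p$ circles. In the third gap, $\delta^{1-p}C$ becomes a small circle $Z_0$ together with the tangle that has one cap and one cup at the positions $p,p+1$. So this gap contains $Z_0$, circles $Z_i$ through the positions $i$ and $2p+1-i$ for $1\leq i<p$, and two more circles $Z_p$ and $Z_p'$.

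The $2p$ arcs of each copy of $X$ thus lie on different circles. A letter $\sigma_i^{-1}$ of $\delta^{1-p}$ joins $Z_i$ to $Z_{i+1}$. A letter $\sigma_i$ of $C$ joins $Z_{i-1}$ to $Z_i$, except that the last one joins $Z_{p-1}$ to $Z_p'$.
\end{proof}

\section{Counting negative crossings}\label{sec:crossings}

\subsection{Colored HOMFLY polynomials}
We write $\val$ for the order of vanishing at $q=0$, and $t_+=\max(t,0)$. A rational function that is $O(q^e)$ as $q\to0^+$ has $\val\geq e$.

Let $\langle D\rangle$ be the framed HOMFLY polynomial. It satisfies $\langle D_+\rangle-\langle D_-\rangle=(q^{-1}-q)\langle D_\circ\rangle$, where $D_\circ$ is the oriented smoothing. A positive curl contributes a factor $v^{-1}$, and a circle contributes $(v^{-1}-v)/(q^{-1}-q)$. For a knot diagram $D$, let $\langle D\rangle_N\in\Q(q)[v^{\pm1}]$ be the value of the blackboard $N$--cable with an antisymmetrizer inserted. This is the idempotent of the Hecke algebra on which each generator acts as $-q$. We use the following standard facts; see \cite{AM,LZ} for background.

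\smallskip\noindent(H1) The polynomial $H_N(K)=(v^Nq^{-N(N-1)})^{w(D)}\langle D\rangle_N$ is a knot invariant. We write $H_N(K)=\sum_jh_j(q)v^j$.

\smallskip\noindent(H2) The exponents of $v$ in $\langle D\rangle_N$ lie between $-Ns(D)$ and $Ns(D)$. This is the Morton--Franks--Williams inequality \cite{Morton,FW}, applied to diagrams with $Ns(D)$ Seifert circles.

\smallskip\noindent(H3) At $v=q^{-2}$ the skein theory becomes that of the Kauffman bracket with $q=A^2$, and the antisymmetrizer becomes the Jones--Wenzl idempotent. So $H_N(K)$ becomes the colored Jones polynomial. If $D_0$ is a B-adequate diagram of $K$, this specialization has valuation $-c_+(D_0)N^2+O(N)$ \cite{Lickorish,KL}.

\smallskip\noindent(H4) At $v=q^M$ with $M\geq N$, $\langle D\rangle_N$ is the quantum $\mathfrak{gl}_M$ invariant of $D$ colored by the $N$th exterior power $V$ of the vector representation. We have $V\otimes V=\bigoplus_{k=0}^NV_{(k)}$, where the Young diagram of $V_{(k)}$ has columns of lengths $N+k$ and $N-k$. The braiding $R$ acts on $V_{(k)}$ as $(-1)^kq^{k(k+1)-N}$.
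\smallskip

We need (H4) in coordinates. The braiding of the vector representation sends $e_i\otimes e_j$ to $q^{-1}e_i\otimes e_i$ if $i=j$, to $e_j\otimes e_i$ if $i<j$, and to $e_j\otimes e_i+(q^{-1}-q)e_i\otimes e_j$ if $i>j$. For real $0<q<1$ this is a real symmetric matrix. Since $R$ is the action of the positive permutation braid of an involution, it is symmetric too. Its eigenvalues then give
\begin{equation}\label{eq:norm}
\|R\|\leq q^{-N},\qquad \|R^{-1}\|\leq q^{-N^2}.
\end{equation}
The $q$--antisymmetrized tensors $e_I$, for $I\subset\{1,\dots,M\}$ with $|I|=N$, form an orthogonal basis of $V$ and all have the same length. So in this basis the entries of $R$ have $\val\geq-N$, and those of $R^{-1}$ have $\val\geq-N^2$. An entry vanishes unless each index occurs equally often in the input and the output. It depends only on the relative order of the indices.

\begin{lemma}\label{lem:monomial}
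Let $D_0$ be a B-adequate diagram of $K$. For every $N$ there is an exponent $j\leq(w(D_0)+s(D_0))N$ with $\val h_j\leq-c_+(D_0)N^2+O(N)$.
\end{lemma}

\begin{proof}
By (H3), some term $h_jq^{-2j}$ has valuation at most $-c_+(D_0)N^2+O(N)$. By (H1) and (H2), $|j-w(D_0)N|\leq s(D_0)N$.
\end{proof}

\subsection{A bound for each coefficient}
Jaeger \cite{Jaeger} proved the Morton--Franks--Williams inequality with a state sum. Wu \cite{Wu} and van der Veen \cite{vdV} used state sums to bound the degrees of colored polynomials. The next proof follows that approach. What we need is a bound on the order in $q$ that improves as the exponent of $v$ decreases, and in which a positive crossing costs only $N$.

\begin{proposition}\label{prop:coefficient}
Let $D$ be a knot diagram with $s$ Seifert circles, and let $g_J$ be the coefficient of $v^{-J}$ in $\langle D\rangle_N$. Then
\[\val g_J\geq-c_+(D)N-c_-(D)N^2+(2N-1)J-sN(N-1).\]
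If $D$ is a closed braid, then also
\[\val g_J\geq-c_+(D)N-c_-(D)N^2+(N-1)J+sN.\]
\end{proposition}

\begin{proof}
Draw $D$ with all crossings pointing upward, so that every edge has an integer turning number. By (H4), $\langle D\rangle_N$ at $v=q^M$ is a sum over \emph{states}. A state assigns $N$ of the colors $1,\dots,M$ to each edge, in such a way that each color is conserved at each crossing. Suppose that a state uses the colors $i_1<\dots<i_k$, and let $\rho_l$ be the total turning number of the edges that carry $i_l$. The weight of the state is a product $W$ of entries of $R^{\pm1}$, one for each crossing, times
\[\prod_{l=1}^kq^{(2i_l-M-1)\rho_l}.\]
Here we choose the positive sense of rotation to make this sign correct. By \eqref{eq:norm},
\begin{equation}\label{eq:W}
\val W\geq-c_+(D)N-c_-(D)N^2.
\end{equation}

Let $s_+$ and $s_-$ be the numbers of Seifert circles with turning number $+1$ and $-1$. Then $\rho:=\sum_l\rho_l=N(s_+-s_-)$. We claim that
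\begin{equation}\label{eq:rho}
-s_-\leq\rho_l\leq s_+.
\end{equation}
To see this, keep the crossings at which $i_l$ passes straight along one strand and is absent from the other. Give all other crossings the oriented smoothing. The new link diagram has the same Seifert circles as $D$. It therefore has at most $s$ components, since its braid index is at most $s$ \cite{Yamada}. Each component is a simple closed curve that carries $i_l$ everywhere or nowhere. So if $\rho_l'$ is the total turning number of the edges without $i_l$, then $|\rho_l|+|\rho_l'|\leq s_++s_-$. Together with $\rho_l+\rho_l'=s_+-s_-$, this gives \eqref{eq:rho}.

Say that two states have the same \emph{pattern} if they differ by an increasing relabeling of the colors. There are finitely many patterns, and a pattern determines $k$, $W$ and the $\rho_l$. For $0\le t\le k$ put
\[J_t=\sum_{l\leq t}\rho_l-\sum_{l>t}\rho_l.\]
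Given the pattern, the state and $M$ are determined by the gaps $d_t=i_{t+1}-i_t-1\geq0$, where $i_0=0$ and $i_{k+1}=M+1$. We have
\[M+1=\sum_{t=0}^k(d_t+1),\qquad \sum_l(2i_l-M-1)\rho_l=-\sum_{t=0}^k(d_t+1)J_t.\]
Multiply the state sum by $T^M$ and sum over $M$. Up to a polynomial in $T$ that accounts for $M<N$, we obtain the identity of rational functions
\begin{equation}\label{eq:gen}
\sum_{J'}\frac{g_{J'}}{1-Tq^{-J'}}=\sum_{\text{patterns}}\frac WT\prod_{t=0}^k\frac{Tq^{-J_t}}{1-Tq^{-J_t}}.
\end{equation}

Substitute $T=\tau q^J$ and expand in $\Q(\tau)((q))$. The terms with $J'\neq J$, the omitted polynomial, and the patterns with $J\notin\{J_0,\dots,J_k\}$ have all their coefficients in $\Q[\tau^{\pm1}]$. If $g_J\neq0$, the lowest coefficient of $g_J/(1-\tau)$ does not lie in this ring. Hence there is a pattern with $J=J_m$ for some $m$ whose term has valuation at most $\val g_J$. That is,
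\begin{equation}\label{eq:area}
\val g_J\geq\val W-J+\sum_{t=0}^k(J-J_t)_+.
\end{equation}

Now $J_0=-\rho$ and $J_t-J_{t-1}=2\rho_t\leq2s_+$. So $J-J_t\geq J+\rho-2s_+t$, and the right side is at most $0$ for all $t\geq m$. It follows that
\begin{equation}\label{eq:left}
\sum_{t\leq m}(J-J_t)_+\geq\sum_{t=0}^{N-1}(J+\rho-2s_+t)=N(J+\rho)-s_+N(N-1).
\end{equation}
Starting from $J_k=\rho$ instead, we get $\sum_{t\geq m}(J-J_t)_+\geq N(J-\rho)-s_-N(N-1)$. The term $t=m$ vanishes, so we may add the two bounds. With \eqref{eq:W} and \eqref{eq:area}, this proves the first inequality.

A braid may be closed on the side that makes $s_+=s$ and $\rho=sN$. Then \eqref{eq:left} alone gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequate}]
Write $c^0_\pm,w_0,s_0$ for the data of $D_0$, and $c_\pm,w,s$ for those of another diagram $D$ of $K$. Take $j$ from Lemma~\ref{lem:monomial}. By (H1), $h_j=q^{-wN(N-1)}g_J$, where $J=wN-j\geq(w-w_0-s_0)N$. We apply Proposition~\ref{prop:coefficient}, divide by $N^2$ and let $N\to\infty$.

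If $D$ is a closed braid, the result is
\[-c_+^0\geq-w-c_-+(w-w_0-s_0),\]
which says that $c_-\geq c_-^0-s_0$.

In general the result is $-c_+^0\geq-w-c_-+2(w-w_0-s_0)-s$, or
\[c_-\geq c_-^0-3s_0+(w-s)-(w_0-s_0).\]
Seifert's algorithm for $D$ and Bennequin's inequality for $D_0$ give $w-s+2c_-\geq2g(K)-1\geq w_0-s_0$. Therefore $3c_-\geq c_-^0-3s_0$.
\end{proof}

\section{Counting long bands}\label{sec:bands}

A single long band can contain any number of negative crossings, so Theorem~\ref{thm:adequate} gives no useful bound on $\ell$. We use the character expansion of a closed braid instead.

\subsection{The character expansion}
Fix $s$ and take $M\geq sN$. An irreducible summand of $V^{\otimes s}$ has a Young diagram $\mu$ with columns of lengths $N+m_1,\dots,N+m_s$. Here
\[m\in\mathcal M_s=\Big\{m\in\Z^s : m_1\geq\dots\geq m_s,\ \textstyle\sum m_i=0\Big\}\qquad\text{and}\qquad m_s\geq-N.\]
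We write $|m|^2=\sum m_i^2$. Let $B_s$ act on $V^{\otimes s}$ with $\sigma_i$ acting as the \emph{normalized} braiding $q^NR$. It preserves the space $E_m$ of highest weight vectors of weight $\mu$. Let $\chi_m(\beta)$ be the trace of $\beta$ on $E_m$. We need three facts.

\smallskip\noindent(C1) For $0<q<1$, each $\sigma_i$ acts on $E_m$ as a symmetric operator of norm at most $1$, by \eqref{eq:norm}.

\smallskip\noindent(C2) The trace $\chi_m(\beta)$ does not depend on $N$ or $M$. Indeed, quantum skew Howe duality \cite{CKM} identifies $E_m$ with the zero weight space of the irreducible $U_q(\mathfrak{sl}_s)$--module of highest weight $m$. The summand $V_{(k)}$ on the strands $i,i+1$ corresponds to the spin $k$ part for the $i$th copy of $U_q(\mathfrak{sl}_2)$, and $\sigma_i$ acts there as $(-1)^kq^{k(k+1)}$.

\smallskip\noindent(C3) Let $c(\mu)$ be the sum of the contents of the cells of $\mu$, where the content is the column index minus the row index. The full twist in the Hecke algebra acts on the $\mu$--part as $q^{-2c(\mu)}$ \cite{AM}. Removing the twists inside the $s$ cables and normalizing, we see that the full twist of $B_s$ acts on $E_m$ as $q^{\kappa(m)}$, where
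\[\kappa(m)=-2c(\mu)-sN(N-1)+s(s-1)N=|m|^2+\sum_i(s+1-2i)m_i.\]

The framed invariant of a closed braid with exponent sum $w$ is $q^{-Nw}\sum_m\chi_m(\beta)\,d_\mu$ \cite{LZ}, where
\[d_\mu=\prod_{\text{cells of }\mu}\frac{v^{-1}q^{-c}-vq^{c}}{q^{-h}-q^{h}}\]
and $c$ and $h$ denote the content and the hook length. Put $Q=q^2$, $v^2=Q^Ny$ and $(z)_\infty=\prod_{r\geq0}(1-zQ^r)$. With $n_i=N+m_i$, we have
\begin{gather*}
\sum(h-c)=\sum_in_i^2=sN^2+|m|^2,\qquad \prod(1-v^2Q^c)=\prod_i\frac{(yQ^{i-m_i})_\infty}{(yQ^{N+i})_\infty},\\
\prod\frac1{1-Q^h}=\prod_{i<j}(1-Q^{n_i-n_j+j-i})\prod_i\frac{(Q^{n_i+s+1-i})_\infty}{(Q)_\infty}.
\end{gather*}
Hence, when the closure $\widehat\beta$ is a knot,
\begin{equation}\label{eq:char}
H_N(\widehat\beta)=(vq^{-N})^{N(w-s)}\,\Phi_N(y),\qquad \Phi_N(y)=\sum_{m_s\geq-N}\chi_m(\beta)\,\Omega_m(Q^N,y),
\end{equation}
where
\begin{equation}\label{eq:Omega}
\Omega_m(x,y)=q^{|m|^2}\prod_{i<j}(1-Q^{m_i-m_j+j-i})\prod_{i=1}^s\frac{(xQ^{m_i+s+1-i})_\infty\,(yQ^{i-m_i})_\infty}{(Q)_\infty\,(xyQ^i)_\infty}.
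\end{equation}

The denominator of \eqref{eq:Omega} is a unit of $\Q[[q,x,y]]$ that does not depend on $m$. We expand the numerator by Euler's formula
\[(z)_\infty=\sum_{a\geq0}\frac{(-z)^aq^{a(a-1)}}{(1-Q)\cdots(1-Q^a)}.\]
Take the terms $x^{a_i}$ and $y^{b_i}$ from the $i$th pair of factors. Including the first two factors of \eqref{eq:Omega}, the resulting term has lowest coefficient $(-1)^{\sum a_i+\sum b_i}$ and valuation
\begin{equation}\label{eq:E}
\sum_{i=1}^s\Big((m_i+a_i-b_i)^2+2a_ib_i+(2s+1-2i)a_i+(2i-1)b_i\Big).
\end{equation}

\subsection{The cost of a band}

\begin{proposition}\label{prop:bands}
For $p\geq2$ we have $\ell(L_p)\geq(2\sqrt5-4)p-2$.
\end{proposition}

\begin{proof}
We first bound the norm of a long band $\sigma_{i,j}=Y\sigma_iY^{-1}$ on $E_m$, where $Y=\sigma_{j-1}\cdots\sigma_{i+1}$. By (C1) it is at most $\|Y^{-1}\|$. The product of $Y$ with its transpose is $\sigma_{j-1}\cdots\sigma_{i+1}\sigma_{i+1}\cdots\sigma_{j-1}$. This is the full twist on $r=j-i$ strands divided by the full twist on $r-1$ of them. By (C3) and the Pieri rule, its eigenvalues are $q^e$ with
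\[e=-2\big(c(\lambda)-c(\nu)\big)-N(N-1)+2(r-1)N.\]
Here $\nu\subset\lambda\subset\mu$, and $\lambda\setminus\nu$ consists of $N$ cells in different rows. These rows have index at most $N+m_1$, so $-2(c(\lambda)-c(\nu))\leq2N(N+m_1)-N(N+1)$. Thus $e\leq2N(m_1+s)$, and $\|\sigma_{i,j}\|\leq q^{-N(m_1+s)}$.

Now let $\beta\in B_s$ be a strongly quasipositive word for $L_p$ with $k$ long bands. By the above, $\val\chi_m(\beta)\geq-kN(m_1+s)$. Let $c_\pm^0,w_0,s_0$ be the data of the closure of $\gamma_p$, and note that $w-s=2g(L_p)-1=w_0-s_0$. By \eqref{eq:char}, the coefficient of $y^b$ in $\Phi_N$ is $q^{Nj}h_j$ with $j=N(w-s)+2b$. So Lemma~\ref{lem:monomial} gives some $b\leq s_0N$ for which this coefficient has valuation at most
\[-(c_-^0-s_0)N^2+O(N).\]

On the other hand, when $x=Q^N$ and $m_s\geq-N$, the factors $(xQ^{m_i+s+1-i})_\infty$ have valuation $0$. So by \eqref{eq:E} with all $a_i=0$, the coefficient of $y^b$ in $\Omega_m(Q^N,y)$ has valuation at least $(m_1-s_0N)_+^2$. For every $m_1$,
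\[-kNm_1+(m_1-s_0N)_+^2\geq-(ks_0+k^2/4)N^2.\]
Letting $N\to\infty$ gives $ks_0+k^2/4\geq c_-^0-s_0$. With $s_0=2p$ and $c_-^0=(p-1)^2$, this reads
\[(k+4p)^2\geq20p^2-16p+4\geq20(p-\tfrac25)^2,\]
and the claim follows.
\end{proof}

\section{The knots $K_n$ are not braid positive}\label{sec:Kn}

In \eqref{eq:char}, the color $N$ enters $\Phi_N$ only through $x=Q^N$ and the range of summation. We gain information by treating $x$ as an independent variable. This idea is familiar from the stability of the colored Jones polynomial \cite{GL} and from Park's series for positive braids \cite{Park}.

\subsection{An obstruction to braid positivity}
Call $\beta\in B_s$ \emph{tame} if $\val\chi_m(\beta)\geq-|m|^2/2$ for all $m\in\mathcal M_s$. Each $x$ and each $y$ in \eqref{eq:Omega} comes with a power $Q^e$ with $e\geq-|m|$. So the coefficient of $x^ay^b$ in $\Omega_m$ has valuation at least $|m|^2-2(a+b)|m|$. For tame $\beta$, the sum
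\[F_\beta=\sum_{m\in\mathcal M_s}\chi_m(\beta)\,\Omega_m(x,y)=\sum_{a,b\geq0}f_{ab}(q)\,x^ay^b\]
therefore converges coefficientwise, with $f_{ab}\in\Q((q))$.

\begin{proposition}\label{prop:obstruction}
Let $\beta$ be a tame strongly quasipositive braid whose closure is a braid positive knot. Then no negative power of $q$ occurs in $F_\beta$.
\end{proposition}

\begin{proof}
We first show that, for any tame braid, the polynomials $\Phi_N$ determine $F_\beta$. Fix integers $A,b\geq0$. If $m_s\geq-N$, then each $x$ in \eqref{eq:Omega} comes with a power $Q^e$ with $e\geq-\min(N,|m|)$. So after setting $x=Q^N$, the term $x^ay^b$ of $\chi_m\Omega_m$ has valuation at least
\[|m|^2/2-2b|m|+2a(N-|m|)_+.\]
For $a>A$ this is at least $2N(A+1)-2(A+1+b)^2$.

If $m_s<-N$, then $|m|>N$. The terms with $a\leq A$ then have valuation at least $|m|^2/2-2(A+b)|m|$, which exceeds $2N(A+1)$ for large $N$.

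Hence the coefficient of $y^b$ in $\Phi_N$ differs from $\sum_{a\leq A}f_{ab}Q^{Na}$ by a series of valuation at least $2N(A+1)-O(1)$. Subtracting the terms with $a<A$, dividing by $Q^{NA}$ and letting $N\to\infty$ recovers $f_{Ab}$, by induction on $A$.

Now let $\beta'$ be a positive braid with the same closure as $\beta$. By (C1), $\val\chi_m(\beta')\geq0$, so $\beta'$ is tame. Since \eqref{eq:E} is nonnegative, $F_{\beta'}\in\Q[[q,x,y]]$. Both braids have $w-s=2g-1$, so by \eqref{eq:char} they have the same $\Phi_N$. Thus $F_\beta=F_{\beta'}$.
\end{proof}

\subsection{The characters of $\beta_n$}
From now on $s=4$ and $p=2$, so that $\beta_n=X^{2n+1}\sigma_1^{-1}C$. Let $P_k$ and $P_k'$ be the orthogonal projections of $E_m$ onto the eigenspaces of $\sigma_1$ and $\sigma_3$ for the eigenvalue $(-1)^kq^{k(k+1)}$. Put $\chi_{m,k}=\tr(P_k\beta_n)$, so that $\chi_m(\beta_n)=\sum_k\chi_{m,k}$. Let $m^k=(k,k,-k,-k)$.

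We write $\succeq$ for the dominance order. Both $|m|^2$ and $\sum(s+1-2i)m_i$ increase strictly in this order.

\begin{lemma}\label{lem:chi}
We have $\chi_{m,k}=0$ unless $m\succeq m^k$. In that case
\[\val\chi_{m,k}\geq-k^2+k+(n+\tfrac12)\big(\kappa(m)-4k^2-4k\big),\]
with equality if $m=m^k$. In particular, $\beta_n$ is tame.
\end{lemma}

\begin{proof}
The braid $C$ commutes with $\sigma_1$ and hence with $P_k$, while conjugation by $X$ exchanges $P_k$ and $P_k'$. Therefore
\[\chi_{m,k}=\tr(P_k\beta_nP_k)=(-1)^kq^{-k(k+1)}\tr\big(X^{2n+1}P_kP_k'\,C\big).\]

The image of $P_kP_k'$ is the multiplicity space of $\mu$ in $V_{(k)}\otimes V_{(k)}$. By the Littlewood--Richardson rule it vanishes unless $m\succeq m^k$, and it is a line for $m=m^k$. The operator $X$ is symmetric and preserves this image. Since $X^2\sigma_1^2\sigma_3^2$ is the full twist, $X^2$ acts on it as the scalar $q^{\kappa(m)-4k^2-4k}$.

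Similarly, $C$ is symmetric, and $C\sigma_1^2$ is the full twist on three strands. So the eigenvalues of $C$ on the image of $P_k$ are $q^{\kappa(m')-2k^2-2k}$, where $m'\in\mathcal M_3$ labels a summand of $V_{(k)}\otimes V$. Such an $m'$ dominates $(k,0,-k)$, and $\kappa(k,0,-k)=2k^2+4k$. Hence $\|P_kC\|\leq q^{2k}$, and the inequality follows.

By the Pieri rule, $m'$ interlaces $m$. For $m=m^k$ this forces $m'=(k,0,-k)$. Then $C$ acts on the image of $P_k$ as $q^{2k}$, and $X$ acts on the line above as $\pm q^{2k}$. This gives equality.

Finally, $m\succeq m^k$ implies $\kappa(m)\geq4k^2+8k$ and $|m|^2\geq4k^2$. So $\val\chi_{m,k}\geq-k^2\geq-|m|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
The braid $\beta_n=X^{2n+1}\sigma_{1,3}\sigma_1\sigma_2$ is strongly quasipositive and tame. Let $G$ be the product of $F_{\beta_n}$ with the denominator of \eqref{eq:Omega}. By Proposition~\ref{prop:obstruction}, it suffices to find a negative power of $q$ in $G$. We examine the coefficient of $x^ay^a$, where $a$ is large and odd and $a\not\equiv n\pmod 3$.

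This coefficient is a sum of terms indexed by $k\geq0$, by $m\succeq m^k$, and by $a_i,b_i\geq0$ with $\sum a_i=\sum b_i=a$. Put $\omega=(\frac32,\frac12,-\frac12,-\frac32)$ and $z_i=m_i+\omega_i+a_i-b_i$. Then \eqref{eq:E} equals
\[\sum_i(z_i^2+2a_ib_i)-2\langle m,\omega\rangle+8a-5.\]
Since $\sum z_i=0$ and $z_1+z_2\geq2k+2-a$, we have $\sum z_i^2\geq(2k+2-a)_+^2$. Moreover
\[(n+\tfrac12)\kappa(m)-2\langle m,\omega\rangle=(n+\tfrac12)|m|^2+(2n-1)\langle m,\omega\rangle.\]
As $n\geq1$, this is strictly smallest at $m=m^k$. By Lemma~\ref{lem:chi}, every term with a given $k$ therefore has valuation at least
\[\Lambda(k)=-k^2+(4n-5)k+8a-5+(2k+2-a)_+^2,\]
and the inequality is strict if $m\neq m^k$.

Suppose that $2k+2\geq a$. Then the bound is attained by $m=m^k$ with
\[(a_i)=\big(0,0,\tfrac{a-1}2,\tfrac{a+1}2\big),\qquad (b_i)=\big(\tfrac{a+1}2,\tfrac{a-1}2,0,0\big).\]
The lowest coefficients of all terms with this $k$ and with $m=m^k$ have the same sign. So the total contribution of $k$ has valuation exactly $\Lambda(k)$.

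In this range $\Lambda(k+1)-\Lambda(k)=6k+6+4(n-a)$, which increases with $k$ and is never zero. So $\Lambda$ has a unique minimum there. It lies at $k=2a/3+O(1)$ and equals $-a^2/3+O(a)$. In the range $2k+2<a$ we have $\Lambda(k)\geq-a^2/4-O(a)$.

Thus for large $a$ a single value of $k$ supplies the lowest term, and the coefficient of $x^ay^a$ in $G$ has valuation $-a^2/3+O(a)<0$. Hence $K_n$ is not braid positive.
\end{proof}

\end{document}
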